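\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathscr{D}_\mu^s}

\title{Conjugate points along Kolmogorov flows on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each Laplace eigenfunction on a compact surface is the stream function of a steady Euler flow,
called a Kolmogorov flow, and so defines a geodesic in the group of area preserving
diffeomorphisms. We prove that on every compact surface, with or without boundary, every
Kolmogorov flow with isolated stagnation points has infinitely many conjugate points, once finitely
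many eigenvalues are excluded. Neither restriction can be dropped. The proof rests on a Liouville
theorem for bounded solutions of the Helmholtz equation in the plane. We also show that a
Kolmogorov flow on the disk has conjugate points exactly when it is not radial. Finally, for the
cellular flows on rectangular tori studied by Drivas, Misio{\l}ek, Shi and Yoneda, we determine the
first conjugate time up to an absolute factor for all wave numbers and aspect ratios, and
asymptotically for thin cells.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Arnold \cite{arn}, an ideal fluid filling a surface $M$ moves along a geodesic of
the kinetic energy metric on the group of area preserving diffeomorphisms of $M$. A conjugate point
on this geodesic marks a time at which some infinitesimal change of the initial velocity has no
effect on the positions of the particles. Arnold asked whether such points exist, in particular
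along Kolmogorov flows, the steady solutions whose stream functions are eigenfunctions of the
Laplacian.

The first examples are due to Misio{\l}ek: a rotation of the round sphere \cite{mis1} and one
Kolmogorov flow on the square torus \cite{mis2}. Drivas, Misio{\l}ek, Shi and Yoneda \cite{dmsy}
considered the stream functions
\begin{equation}\label{cell}
\psi=-\cos(n\alpha x)\cos(my)\qquad\text{on}\quad \T^2_\alpha=[0,2\pi/\alpha)\times[0,2\pi),
\end{equation}
and found conjugate points whenever $(n,m,\alpha)$ satisfies one of two polynomial inequalities.
They asked whether the unidirectional flows are the only Kolmogorov flows on $\T^2_\alpha$ without
conjugate points, and they expected that Kolmogorov flows on other domains, such as the disk,
generally have conjugate points too. After further examples by Preston \cite{pre2}, Le Brigant and
Preston \cite{lbp} treated \eqref{cell} for $\alpha=1$ and all $n,m\geq 1$. There are related
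results on the sphere \cite{benn} and on ellipsoids of revolution \cite{ty}, as well as a criterion
for a single cell of a steady flow \cite{pre2}. In all these examples the flow is given explicitly,
and the second variation of the action is evaluated on a field adapted to it.

Our main result, Theorem \ref{main}, needs no formula for the flow and no symmetry of the domain.
It states that \emph{for every compact surface $M$ there is a number $\Lambda$ such that every
Kolmogorov flow on $M$ with eigenvalue at least $\Lambda$ and finitely many stagnation points has
infinitely many conjugate points}. Examples show that both conditions are needed. For a generic
metric on a closed surface the condition on stagnation points always holds.

The proof has two parts. First, we show that if the stagnation points are isolated, then a single
isovortical perturbation which raises the energy to second order produces conjugate points. Next,
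we show that every eigenfunction of high frequency admits such a perturbation. Magnifying the
eigenfunction near a point where it is large reduces this to a statement about bounded solutions
of $\Delta\Psi+\Psi=0$ in the plane. There the second variation of the energy, evaluated on the
translates of a suitable test function, turns out to be the Laplacian of a bounded function of the
translation, and so it cannot keep one sign.

We then turn to flat domains. On the disk we classify the Kolmogorov flows with conjugate points at
every eigenvalue. On a flat torus of any shape we answer the question of \cite{dmsy} for all but
finitely many eigenvalues. We do not settle that question for the remaining low eigenvalues.
Finally, we return to the family \eqref{cell} and prove, for all $n,m\neq0$ and all $\alpha$, that
the first conjugate time is comparable to $\pi/|nm\alpha|$, the ratio tending to $1$ as the cells
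become thin.

\section{The exponential map and the index form}

Throughout, $M$ is a smooth compact connected oriented Riemannian surface with interior $M^\circ$
and smooth, possibly empty, boundary. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the
$L^2$ product and norm, and $H^1_0$ for the closure of $C_c^\infty(M^\circ)$ in $H^1(M)$. A
\emph{Kolmogorov flow} is a field $u=\nabla^\perp\psi$, where $\psi\not\equiv0$ is real and
\[
-\Delta\psi=\lambda\psi,\qquad \psi|_{\partial M}=0,\qquad \lambda>0 .
\]
Its \emph{stagnation points} are the critical points of $\psi$ in $M$. The operator
$Lf=u\cdot\nabla f=\{\psi,f\}$ is antisymmetric in $L^2$.

The flow $\gamma(t)$ of $u$ is a geodesic of the $L^2$ metric on the group $\D$ of area preserving
diffeomorphisms of class $H^s$, $s>2$. This metric has a smooth exponential map \cite{em} and a
bounded curvature tensor $\mathcal R$ \cite{mis1}. We call $t>0$ a \emph{conjugate time} if
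$d\exp_e(tu)$ is not an isomorphism. Since $\exp_e$ is Fredholm of index zero \cite{emp,bmp}, this
means that a nonzero Jacobi field vanishes at times $0$ and $t$.

For a field $V$ along $\gamma$ which vanishes at times $0$ and $T$, the index form is
\[
I(V)=\int_0^T\Big(\|V'\|^2-\langle\mathcal R(V,\dot\gamma)\dot\gamma,V\rangle\Big)dt,
\]
where the prime is the covariant derivative. Suppose that $V=(\nabla^\perp g)\circ\gamma$, where
$g(t,x)$ is smooth and vanishes on $\partial M$, and put $H=\partial_tg+Lg$. Preston's formula
\cite[Corollary 9]{pre2} reads $I=\int_0^T\!\int_M\big(|\nabla H|^2+\Delta\psi\,\{g,H\}\big)$.
Since $\int_M\psi\{g,H\}=\langle H,Lg\rangle$, it becomes
\begin{equation}\label{index}
I(V)=\int_0^T\Big(\mathcal M(H)+\lambda\langle H,\partial_tg\rangle\Big)dt,
\qquad \mathcal M(H):=\|\nabla H\|^2-\lambda\|H\|^2 .
\end{equation}
We use the classical index lemma in the following form.

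\begin{lemma}\label{picone}
If $I(V)<0$ for a smooth field $V$ vanishing at times $0$ and $T$, then each interval
$(t_0,t_0+T)$ with $t_0\ge0$ contains a conjugate time.
\end{lemma}

\begin{proof}
We cut $V$ off near the endpoints and translate it in time, which is allowed because $u$ is steady
and the metric is right invariant. This gives a field of negative index compactly supported in
$(t_0,t_0+T)$. Let $\Phi(t)y$ be the Jacobi field with initial value $0$ and initial derivative
$y$. If the interval contains no conjugate time, we can write $V(t)=\Phi(t)y(t)$. The Jacobi
equation and the identity $\langle\Phi'y_1,\Phi y_2\rangle=\langle\Phi y_1,\Phi'y_2\rangle$ give
\[
\|V'\|^2-\langle\mathcal R(V,\dot\gamma)\dot\gamma,V\rangle
=\|\Phi\dot y\|^2+\frac{d}{dt}\langle\Phi'y,\Phi y\rangle .
\]
Hence $I(V)\geq0$, a contradiction.
\end{proof}

\section{A criterion for flows with isolated stagnation points}

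Misio{\l}ek's criterion \cite{mis2,dmsy} asks for a function $f$ with $\mathcal M(Lf)<0$; see
\cite{lbp}. It is inequality \eqref{crit0} below in the special case $h=L\phi$. When the
stagnation points are isolated, $h$ and $\phi$ may be chosen independently.

\begin{thm}\label{criterion}
Let $u$ be a Kolmogorov flow with finitely many stagnation points. Suppose that one of the
following holds.
\begin{enumerate}
\item[(a)] There are $h\in H^1_0$ and $\phi\in C^\infty(M)$ such that
\begin{equation}\label{crit0}
\|\nabla h\|\,\|L\phi\|<\sqrt\lambda\,|\langle h,L\phi\rangle| .
\end{equation}
\item[(b)] There is $f_0\in C^\infty(M)$, vanishing on $\partial M$, with $Lf_0\not\equiv0$ and
$(\Delta+\lambda)Lf_0=0$.
\end{enumerate}
Then $I(V)<0$ for some $T$ and some smooth $V$. In particular there are infinitely many conjugate
times, and the gaps between them are bounded.
\end{thm}

\begin{remark}
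Arnold's second variation of the energy on isovortical fields \cite{arkh}, in the direction
generated by $\phi$, is a positive multiple of $\lambda\|L\phi\|_{\dot H^{-1}}^2-\|L\phi\|^2$.
Inequality \eqref{crit0} makes it positive. The quadratic form which appears at the end of the
proof, in which the streamline average is removed from the zero order term, is the one used by
Lin \cite{lin} to study linear instability. The use of slowly modulated fields goes back to
\cite{mis2}.
\end{remark}

The assumption on stagnation points enters only through the next lemma.

\begin{lemma}\label{dense}
If $u$ has finitely many stagnation points, then
\[
\mathcal H=\{\chi+Lf:\ \chi,f\in C_c^\infty(M^\circ),\ L\chi=0\}
\]
is dense in $H^1_0$.
\end{lemma}

\begin{proof}
Let $\nu\in(H^1_0)^*$ annihilate $\mathcal H$. We regard $\nu$ as a distribution on $M^\circ$, so
that $L\nu=0$, and show that $\nu=0$. Let $E$ be the finite set consisting of $0$ and the critical
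values of $\psi$, and let $\Sigma=\psi^{-1}(E)$. Then $\partial M\subset\Sigma$, and every orbit
outside $\Sigma$ is periodic.

\emph{Periodic orbits.} A nonconstant periodic orbit in $M^\circ$ has an annular neighborhood with
coordinates $(\psi,\theta)$ in which $L=\Omega(\psi)\partial_\theta$ and $\Omega\ne0$. A test
function supported there is the sum of its $\theta$-average and a function $Lf$, so it lies in
$\mathcal H$. Thus $\nu$ vanishes near all such orbits. In particular it is supported in $\Sigma$.

\emph{Other nonconstant orbits.} Let $\sigma:\R\to M^\circ$ be a nonconstant orbit which is not
periodic, and let $c\in E$ be the value of $\psi$ on it. In a small flow box around a point of
$\sigma$, with coordinates $(t,\psi)$, the distribution $\nu$ is independent of $t$ and supported
on $\psi=c$. It is therefore a finite sum $\sum b_j\delta^{(j)}(\psi-c)$. Test functions
$\beta(t)\rho((\psi-c)/\epsilon)$ have $H^1$ norm $O(\epsilon^{-1/2})$, which forces $b_j=0$ for
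$j\geq1$. So near $\sigma$ the distribution $\nu$ is the measure $b\,dt$ on $\sigma$, for a
constant $b$.

To see that $b=0$, extend $M$ and $\psi$ smoothly across $\partial M$. Given $x\in\sigma$, take
normal coordinates $y$ at $x$ whose second axis points along $\nabla\psi(x)$, and set
\[
S_x=\{|y_1|,|y_2|\le r_x\},\qquad r_x=\delta|\nabla\psi(x)| .
\]
We fix $\delta>0$, independent of $x$, so small that on $S_x$ the coordinate gradient of $\psi$
differs from $\nabla\psi(x)$ by at most $|\nabla\psi(x)|/10$, and $\psi$ takes no value in
$E\setminus\{c\}$. Then $S_x$ contains no stagnation point, and $S_x\cap\psi^{-1}(E)$ is a single
graph over $|y_1|\leq r_x$. This graph is an arc of $\sigma$, so $S_x$ misses $\partial M$ and lies
in $M^\circ$. Let $\beta\geq 0$ be smooth, supported in $(-1,1)^2$ and equal to $1$ on
$[-\frac12,\frac12]^2$, and put $\beta_x=\beta(y/r_x)$. The speed of the flow in $S_x$ is
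comparable to $r_x/\delta$. Hence
\[
\|\beta_x\|_{H^1}\le C_1,\qquad \int_\R\beta_x(\sigma(t))\,dt\ge c_1>0,
\]
with constants independent of $x$.

Every limit point of $\sigma(t)$ as $t\to\infty$ is a stagnation point. Indeed, near a regular
point the level set is a single arc of an orbit, and $\sigma$ cannot return to this arc without
being periodic. So we can choose points $x_j\in\sigma$ whose squares shrink to a stagnation point.
None of the squares contains that point, so after passing to a subsequence they are disjoint.
Testing $\nu$ on $\beta_{x_1}+\dots+\beta_{x_N}$ gives $|b|c_1N\le C_1\|\nu\|_{(H_0^1)^*}\sqrt N$
for all $N$. Thus $b=0$.

It follows that $\nu$ is supported on the finite set of stagnation points. In two dimensions the
test functions which vanish near a given finite set are dense in $H^1_0$, so $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
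In case (a) put $f_0=0$. In case (b) put $h=f_0$ and $\phi=Lf_0$, so that
$\langle h,L\phi\rangle=-\|Lf_0\|^2\neq0$. In both cases
\[
\|\nabla(h-f_0)\|\,\|L\phi\|<\sqrt\lambda\,|\langle h,L\phi\rangle| .
\]
This is an open condition on $h\in H^1_0$. By Lemma \ref{dense} we may therefore replace $h$ by an
element $\chi+Lf$ of $\mathcal H$. Since $\langle\chi,L\phi\rangle=0$, we then have
$|\langle h,L\phi\rangle|\le\|Lf\|\|L\phi\|$. Writing $k=\chi-f_0$ and $w=k+Lf$, we obtain
\begin{equation}\label{neg}
\|\nabla w\|^2<\lambda\|Lf\|^2 .
\end{equation}

Let $a(\tau)=\sin\tau$ and $T=\pi/\epsilon$. With $\tau=\epsilon t$, we take
\[
g=\epsilon^{-1}a(\tau)k+a'(\tau)f
\]
in \eqref{index}, after replacing $a$ by any nonzero function in $C_c^\infty(0,\pi)$ so that $g$
vanishes at both endpoints. Then
\[
\partial_tg=a'k+\epsilon a''f,\qquad H=\epsilon^{-1}aLk+a'w+\epsilon a''f .
\]
The function $Lk=-Lf_0$ vanishes on $\partial M$ and is annihilated by $\Delta+\lambda$. It lies
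in the kernel of the quadratic form $\mathcal M$ on $H^1_0$, whence
$\mathcal M(H)=a'^2\mathcal M(w)+O(\epsilon)$. Antisymmetry of $L$ gives
\[
\langle H,\partial_tg\rangle=a'^2\langle w,k\rangle-aa''\langle Lf,k\rangle+O(\epsilon).
\]
Now $-\int aa''=\int a'^2$, and $\langle w+Lf,k\rangle=\|w\|^2-\|Lf\|^2$ because $k=w-Lf$.
Therefore
\[
\epsilon I(V)=\big(\|\nabla w\|^2-\lambda\|Lf\|^2\big)\int_0^\pi a'^2\,d\tau+O(\epsilon).
\]
By \eqref{neg} this is negative for small $\epsilon$. The last assertion follows from Lemma
\ref{picone}.
\end{proof}

\begin{example}\label{ex11}
Let $\psi=-\cos x\cos y$ on $\T^2_1$, so that $\lambda=2$. Take $h=\sin y$ and $\phi=\sin x$. Then
$L\phi=-\cos^2x\sin y$. The averages of $|\nabla h|^2$, $(L\phi)^2$ and $hL\phi$ are $\frac12$,
$\frac3{16}$ and $-\frac14$, and \eqref{crit0} holds because $\frac3{32}<\frac18$. Negativity of
the index form for this flow was first shown in \cite{lbp}, with a test function found by Drivas.
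\end{example}

\section{A Liouville theorem for the Helmholtz equation}

In this section the flow fills the whole plane, and nothing is assumed about its stagnation points.

\begin{thm}\label{liouville}
Let $\Psi\not\equiv0$ be a bounded real solution of $\Delta\Psi+\Psi=0$ on $\R^2$, and let
$L=\{\Psi,\cdot\}$. Then there are real $h,\phi\in C_c^\infty(\R^2)$ such that
\[
\|\nabla h\|\,\|L\phi\|<|\langle h,L\phi\rangle| .
\]
\end{thm}

\begin{remark}
For $\Psi=\cos y$ this reflects the classical instability to long waves \cite{ms}. As in the
theory of stable minimal surfaces \cite{fcs}, the proof exploits the parabolicity of the plane.
\end{remark}

\begin{proof}
All derivatives of $\Psi$ are bounded. For a real Schwartz function $\phi$ put
\[
Q(\phi)=\|L\phi\|^2-\|L\phi\|^2_{\dot H^{-1}}=\int_{\R^2}(1-|\xi|^{-2})\,|\widehat{L\phi}(\xi)|^2d\xi .
\]
Since $L\phi=\operatorname{div}(\phi\nabla^\perp\Psi)$, the form $Q$ is continuous in the $H^1$
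norm, and $\|L\phi\|_{\dot H^{-1}}$ is the supremum of $\langle h,L\phi\rangle/\|\nabla h\|$ over
nonzero $h\in C_c^\infty$. So it suffices to find a Schwartz function with $Q(\phi)<0$. We assume
that $Q\ge0$ and derive a contradiction.

\smallskip
\emph{Step 1: a family of null vectors.}
Fix a real radial $\phi$ whose Fourier transform is smooth, supported in $|\xi|\le\frac12$ and
nonzero at the origin. Let $\phi_y=\phi(\cdot-y)$. We claim that $Q(\phi_y)=0$ for all
$y\in\R^2$.

As $(1-|\xi|^2)\widehat\Psi=0$, there is a distribution $m$ on the unit circle
$\{p=(\cos\theta,\sin\theta)\}$ with $\Psi(x)=\int e^{ip\cdot x}m(dp)$. Here and below integrals
against $m$ denote the distributional pairing. Writing $p\times\xi=p_1\xi_2-p_2\xi_1$, we have
\[
\widehat{L\phi_y}(\xi)=-e^{-i\xi\cdot y}\int(p\times\xi)\,\widehat\phi(\xi-p)\,e^{ip\cdot y}\,m(dp).
\]
This function is supported in $\frac12\le|\xi|\le\frac32$, and
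\begin{gather}
Q(\phi_y)=\iint e^{i(p-p')\cdot y}\,W(p,p')\,m(dp)\,\overline m(dp'),\label{Qy}\\
W(p,p')=\int(1-|\xi|^{-2})(p\times\xi)(p'\times\xi)\,\widehat\phi(\xi-p)\widehat\phi(\xi-p')\,d\xi .
\notag
\end{gather}
The kernel $W$ is real, smooth, symmetric and invariant under rotations. It is thus an even smooth
function of $\theta-\theta'$. The key fact is that it vanishes on the diagonal. In polar
coordinates for $\xi-p$,
\[
W(p,p)=\int_0^{1/2}r^3\,\widehat\phi(r)^2\int_0^{2\pi}
\Big(1-\frac1{1+2r\cos\vartheta+r^2}\Big)\sin^2\vartheta\,d\vartheta\,dr .
\]
The expansion $\frac{1-r^2}{1+2r\cos\vartheta+r^2}=1+2\sum_{n\ge1}(-r)^n\cos n\vartheta$ shows that
\[
\int_0^{2\pi}\frac{\sin^2\vartheta\,d\vartheta}{1+2r\cos\vartheta+r^2}=\pi\qquad(0\le r<1),
\]
so the inner integral is zero.

An even smooth function which vanishes at the origin does so to second order. Since
$|p-p'|^2=2-2\cos(\theta-\theta')$, we can write
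\[
W(p,p')=-|p-p'|^2\sum_{n\in\Z}c_ne^{in(\theta-\theta')}
\]
with real, rapidly decreasing coefficients $c_n$. Then \eqref{Qy} becomes
\[
Q(\phi_y)=\Delta U(y),\qquad U=\sum_nc_n|\Psi_n|^2,\qquad
\Psi_n(y)=\int e^{in\theta}e^{ip\cdot y}\,m(dp).
\]
The function $\Psi_n$ is obtained from $\Psi$ by the Fourier multiplier
$\rho(|\xi|)e^{in\arg\xi}$, where $\rho\in C_c^\infty(0,\infty)$ equals $1$ near $1$. The kernel of
this multiplier has $L^1$ norm $O(1+n^2)$, so $\|\Psi_n\|_\infty\le C(1+n^2)$ and $U$ is bounded.
By assumption $\Delta U\ge0$. A bounded subharmonic function on $\R^2$ is constant, and the claim
follows.

\smallskip
\emph{Step 2: the null vectors force $\Psi=0$.}
A null vector of a nonnegative form lies in its kernel. Let $G$ be a Fourier multiplier whose
symbol is smooth, compactly supported and equal to $|\xi|^{-2}$ for $\frac14\le|\xi|\le2$. By Step
1,
\[
L(1-G)L\phi_y=0\qquad\text{for all }y .
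\]
We multiply by a polynomial $P(y)$ and integrate in $y$, which is legitimate because $\phi$ and
the kernel of $G$ are Schwartz functions. As $\int\phi\ne0$, the map $P\mapsto P*\phi$ is a
bijection of the space of polynomials. Hence
\begin{equation}\label{poly}
L(1-G)Lf=0\qquad\text{for every complex polynomial }f(x_1,x_2).
\end{equation}

Put $z=x_1+ix_2$. Then $L=2i(\Psi_{\bar z}\partial_z-\Psi_z\partial_{\bar z})$ and
$4\Psi_{z\bar z}=-\Psi$. We use the two polynomials $z^2$ and $z^2\bar z$, for which
\[
L(z^2)=4iF_1,\quad F_1=z\Psi_{\bar z},\qquad\quad
L(z^2\bar z)=2iF_2,\quad F_2=2z\bar z\Psi_{\bar z}-z^2\Psi_z .
\]
Differentiation gives
\[
-\Delta F_1=F_1-4\Psi_{\bar z\bar z},\qquad
-\Delta F_2=F_2-8(\Psi_{\bar z}+\bar z\Psi_{\bar z\bar z}),\qquad
-\Delta(\bar z\Psi_{\bar z\bar z})=\Psi_{\bar z}+\bar z\Psi_{\bar z\bar z}.
\]
Thus $-\Delta(F_1+4\Psi_{\bar z\bar z})=F_1$ and $-\Delta(F_2+8\bar z\Psi_{\bar z\bar z})=F_2$. All
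these functions have Fourier transforms supported on the unit circle, where $G$ inverts $-\Delta$.
Therefore
\[
(1-G)F_1=-4\Psi_{\bar z\bar z},\qquad (1-G)F_2=-8\bar z\Psi_{\bar z\bar z}.
\]
By \eqref{poly}, $L$ annihilates both $\Psi_{\bar z\bar z}$ and $\bar z\Psi_{\bar z\bar z}$. Since
$L\bar z=-2i\Psi_z$, we get $\Psi_z\Psi_{\bar z\bar z}\equiv0$. Both factors are real analytic, so
one of them vanishes identically. But $\Psi=-4\Psi_{z\bar z}=16\Psi_{zz\bar z\bar z}$, so in either
case $\Psi\equiv0$. This is the desired contradiction.
\end{proof}

To handle boundaries we also need to know that a solution cannot concentrate along a line.

\begin{lemma}\label{line}
If $\Delta\Psi+\Psi=0$ on $\R^2$ and $|\Psi(y)|\le C(1+|y_2|)^{-3}$, then $\Psi\equiv0$.
\end{lemma}

\begin{proof}
By interior estimates the derivatives of $\Psi$ satisfy bounds of the same form. Hence
$F(y_1,\eta)=\int\Psi e^{-i\eta y_2}dy_2$ and $\partial_1F$ are $C^1$ in $\eta$, the functions $F$
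and $\partial_\eta F$ are bounded, and $\partial_1^2F+(1-\eta^2)F=0$. For $|\eta|>1$ boundedness
gives $F=0$. For $0<|\eta|<1$ we have $F=A_+e^{i\omega y_1}+A_-e^{-i\omega y_1}$, where
$\omega=\sqrt{1-\eta^2}$ and $A_\pm$ are $C^1$ functions of $\eta$. Then
\[
\partial_\eta F=i\omega'(\eta)\,y_1\big(A_+e^{i\omega y_1}-A_-e^{-i\omega y_1}\big)+O(1)
\]
is bounded in $y_1$ only if $A_+=A_-=0$.
\end{proof}

\section{Existence of conjugate points on arbitrary surfaces}

We can now prove our main result.

\begin{thm}\label{main}
For every compact surface $M$ there is $\Lambda=\Lambda(M)$ such that every Kolmogorov flow on $M$
with eigenvalue $\lambda\ge\Lambda$ and finitely many stagnation points has infinitely many
conjugate points.

If $M$ is closed, its curvature satisfies $|K|\le r^{-2}$ and its injectivity radius is at least
$r$, then one can take $\Lambda=\Lambda_0r^{-2}$ with an absolute constant $\Lambda_0$.
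\end{thm}

\begin{remark}\label{sharp}
Neither hypothesis can be removed. The curvature operator along a radial flow on the disk is
nonpositive (\cite[Proposition 6.1]{pre1}, see also \cite[Lemma 3]{dmsy}), so such a flow has no
conjugate points. The first radial eigenfunction has exactly one stagnation point, and the others
have arbitrarily large eigenvalues.
\end{remark}

\begin{remark}
The stagnation points are allowed to be degenerate. Uhlenbeck \cite{uhl} proved that for a generic
metric on a closed manifold all nonconstant eigenfunctions are Morse functions. For such a metric
the theorem applies to every Kolmogorov flow outside finitely many eigenspaces. The proof uses
compactness and gives no numerical value for $\Lambda$.
\end{remark}

\begin{proof}
By Theorem \ref{criterion} it suffices to show that every eigenfunction with $\lambda\geq\Lambda$
satisfies \eqref{crit0} for some $h,\phi\in C_c^\infty(M^\circ)$. Suppose that this fails for
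eigenfunctions $\psi_j$ with $\lambda_j\to\infty$. In the closed case we allow the surface to
depend on $j$, and assume instead that $\lambda_jr_j^2\to\infty$.

Inequality \eqref{crit0} is unchanged when the metric or $\psi$ is multiplied by a constant. We
multiply the metric by $\lambda_j$, so that $\Delta\psi_j+\psi_j=0$, and measure distances in the
new metric. We first find points $x_j$ and a normalization such that
\begin{equation}\label{select}
\psi_j(x_j)=1,\qquad \operatorname{dist}(x_j,\partial M)\to\infty,\qquad
\limsup_{j\to\infty}\sup_{B(x_j,R)}|\psi_j|\le1\quad\text{for every }R .
\end{equation}
If there is no boundary, any maximum point of $|\psi_j|$ will do.

Otherwise let $d_j$ be the distance to $\partial M$, let $x_j$ maximize $(1+d_j)^3|\psi_j|$, and
normalize $\psi_j(x_j)=1$. Then
\begin{equation}\label{weight}
|\psi_j|\le\Big(\frac{1+d_j(x_j)}{1+d_j}\Big)^3 .
\end{equation}
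Suppose that $d_j(x_j)$ is bounded along a subsequence. Take boundary normal coordinates centered
at the point of $\partial M$ nearest to $x_j$, so that $d_j=y_2$. The metrics converge smoothly on
compact sets to the flat metric on $\{y_2\ge0\}$. By \eqref{weight} and Schauder estimates, a
subsequence of $\psi_j$ converges locally uniformly to a solution of the Helmholtz equation in the
half plane. The limit vanishes for $y_2=0$, takes the value $1$ somewhere and is
$O((1+y_2)^{-3})$. Its odd extension contradicts Lemma \ref{line}. Hence $d_j(x_j)\to\infty$, and
\eqref{select} follows from \eqref{weight} because $d_j$ is $1$-Lipschitz.

Now take oriented normal coordinates at $x_j$. They are defined on balls whose radii tend to
infinity. The curvature tends to zero uniformly, so by Rauch's comparison theorem the coefficients
of the metric converge locally uniformly to the Euclidean ones. In these coordinates
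\[
\operatorname{div}(A_j\nabla\psi_j)+b_j\psi_j=0,\qquad A_j\to\mathrm{Id},\quad b_j\to1 .
\]
By \eqref{select} and the De Giorgi--Nash and Caccioppoli estimates, a subsequence converges
locally uniformly, and weakly in $H^1_{\rm loc}$, to a solution of $\Delta\Psi+\Psi=0$ on $\R^2$
with $|\Psi|\le1=\Psi(0)$. Testing the difference of the two equations on $\eta^2(\psi_j-\Psi)$,
where $\eta$ is a cutoff, shows that the convergence is strong in $H^1_{\rm loc}$.

Let $h,\phi$ be the functions which Theorem \ref{liouville} provides for $\Psi$, and transplant
them to the surface by the normal coordinates. The three quantities $\|\nabla h\|$,
$\|\{\psi_j,\phi\}\|$ and $\langle h,\{\psi_j,\phi\}\rangle$ converge to their Euclidean
counterparts for $\Psi$. So $\psi_j$ satisfies \eqref{crit0} for large $j$, contrary to our
assumption.
\end{proof}

The exceptional flows of high frequency in Remark \ref{sharp} owe their curves of stagnation points
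to a symmetry of the domain. We have not been able to decide whether this is always so.

\begin{quest}
If $M$ is real analytic and has no nonzero Killing field tangent to $\partial M$, does Theorem
\ref{main} hold without the assumption on stagnation points?
\end{quest}

\section{Kolmogorov flows on the disk and on flat tori}

On these domains the flows with infinitely many stagnation points can be listed. A flow on a flat
torus is \emph{unidirectional} if $\psi=c\cos(k\cdot x+\theta_0)$.

\begin{thm}\label{flat}
\emph{(i)} A Kolmogorov flow on the unit disk has conjugate points if and only if it is not radial.

\emph{(ii)} On a flat torus of any shape, with injectivity radius $r$, a Kolmogorov flow with
$\lambda\ge\Lambda_0r^{-2}$ has conjugate points if and only if it is not unidirectional.
\end{thm}

\begin{proof}
(i) Radial flows were discussed in Remark \ref{sharp}. By Siegel's theorem, Bessel functions of
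distinct nonnegative integer orders have no common positive zero \cite[\S15.28]{wat}. So any other
eigenfunction is a multiple of $J_m(\sqrt\lambda\,|x|)\cos(m\theta-\theta_0)$ with $m\ge1$. It has
finitely many critical points, because $J_m$ and $J_m'$ have no common positive zero. For
$f_0=(|x|^2-1)/2$, the function $Lf_0=-\partial_\theta\psi$ is a nonzero eigenfunction with
eigenvalue $\lambda$. Theorem \ref{criterion}(b) applies.

(ii) Unidirectional flows have constant pressure, hence no conjugate points \cite{mis1}; this also
follows from \eqref{pressure} below. In view of Theorem \ref{main}, it remains to show that a flow
with infinitely many stagnation points is unidirectional.

Write the torus as $\C/(\Z\ell_1+\Z\ell_2)$, and put
\[
z=\theta_1\ell_1+\theta_2\ell_2,\qquad w=\theta_1\bar\ell_1+\theta_2\bar\ell_2,\qquad
\zeta_j=e^{2\pi i\theta_j}.
\]
We allow $\theta_1,\theta_2$ to be complex. Then $\psi$ is a Laurent polynomial on $(\C^*)^2$, the
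pair $(z,w)$ gives local holomorphic coordinates, and $4\psi_{zw}=-\lambda\psi$. The algebraic set
$\{\psi_z=\psi_w=0\}$ contains an irreducible curve $\Gamma$ through infinitely many real points.
On $\Gamma$ the function $\psi$ equals a constant $c$. We have $c\ne0$, because real critical zeros
of $\psi$ are isolated, the leading Taylor term at such a point being a harmonic polynomial.

Thus $\psi_{zw}\ne0$ on $\Gamma$. Near each point of $\Gamma$ the set $\{\psi_z=0\}$ is a graph over
the $z$-axis, and $\Gamma$ coincides with it. So $\Gamma$ is smooth, and the form
\[
dz=\frac1{2\pi i}\Big(\ell_1\frac{d\zeta_1}{\zeta_1}+\ell_2\frac{d\zeta_2}{\zeta_2}\Big)
\]
has no zeros on $\Gamma$. Now $\Gamma$ is a compact Riemann surface of some genus $g$ with $N\ge1$
points removed. At each of these points the orders $n_1,n_2$ of $\zeta_1,\zeta_2$ are not both
zero, since $\Gamma$ is closed in $(\C^*)^2$. As $n_1\ell_1+n_2\ell_2\ne0$, the form $dz$ has a
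simple pole there. Counting zeros and poles gives $2g-2=-N$, so $g=0$ and $N=2$.

Hence $\Gamma$ is parametrized by $\zeta_j=c_j\tau^{n_j}$, $\tau\in\C^*$. It is then invariant
under the real translations in the direction $n_1\ell_1+n_2\ell_2$, and so it contains a real
straight line. On this line $\psi=c$ and $\nabla\psi=0$. Uniqueness in the Cauchy problem gives
$\psi=c\cos(\sqrt\lambda\,d)$, where $d$ is the signed distance to a lift of the line to the plane.
\end{proof}

For a first eigenfunction of a torus, Poincar\'e's inequality rules out \eqref{crit0}. In
particular our results say nothing about the following special case of \cite[Question 1]{dmsy}.

\begin{quest}
Does the flow with $\psi=\sin x+\sin y$ on $\T^2_1$ have a conjugate point?
\end{quest}

\section{The first conjugate time along cellular flows}

For the family \eqref{cell} no lower bound on the eigenvalue is needed, and the conjugate points
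can be located.

\begin{thm}\label{time}
There is an absolute constant $C$ with the following property. Let $\psi$ be given by \eqref{cell}
with $\alpha>0$ and nonzero integers $n,m$. Put $a=|n|\alpha$, $b=|m|$ and
$\kappa=\min(a/b,b/a)$. Then the first conjugate time $t_1$ satisfies
\[
\frac{\pi}{ab}<t_1<T_*:=\frac{\pi}{ab}\big(1+C\kappa^{4/5}\big).
\]
Moreover, every interval of length $T_*$ in $(0,\infty)$ contains a conjugate time.
\end{thm}

\begin{remark}
The lower bound comes from Brenier's condition $T^2\nabla^2p\le\pi^2$ on the pressure \cite{bre}.
The upper bound shows that the constant $\pi^2$ cannot be increased, in two dimensions, even if
one only wants to exclude conjugate points. We do not claim that the exponent $4/5$ is optimal.
\end{remark}

\begin{proof}
On a flat torus, for $V=\xi\circ\gamma$ with $\operatorname{div}\xi=0$, the Gauss equation
\cite[\S3]{dmsy} and an integration by parts give
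\begin{equation}\label{pressure}
I(V)=\int_0^T\!\!\int\Big(|(\partial_t+u\cdot\nabla)\xi|^2-\nabla^2p(\xi,\xi)\Big).
\end{equation}
In our case $u=(-b\cos ax\sin by,\ a\sin ax\cos by)$ and
$\nabla^2p=a^2b^2\operatorname{diag}(\cos2ax,\cos2by)$. So $\nabla^2p<a^2b^2$ almost everywhere.
Wirtinger's inequality along particle paths then gives $I(V)>0$ whenever $V\neq0$ and
$T\le\pi/(ab)$. A Jacobi field vanishing at both ends has index zero, so $t_1>\pi/(ab)$.

For the upper bound we may assume $a\le b$, exchanging the coordinates if necessary. Put $X=ax$,
$Y=by$ and $\tau=abt$, and take $\xi=(\eta_1/a,\eta_2/b)$. Here $\eta$ is $2\pi$-periodic and
divergence free in $(X,Y)$, and vanishes at $\tau=0$ and $\tau=S$. Then $I(V)$ is a positive
multiple of $I_1+\kappa^2I_2$, where
\[
I_1=\int_0^S\!\!\int\Big((D\eta_1)^2-\cos2X\,\eta_1^2\Big),\qquad
I_2=\int_0^S\!\!\int\Big((D\eta_2)^2-\cos2Y\,\eta_2^2\Big)
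\]
and $D=\partial_\tau-\cos X\sin Y\,\partial_X+\sin X\cos Y\,\partial_Y$. By Lemma \ref{picone} it
suffices to make $I_1+\kappa^2I_2$ negative with $S\le\pi(1+C\kappa^{4/5})$.

\emph{A bound for all $\kappa$.} Example \ref{ex11} gives a fixed $S_0$ and a field with
$I_1+I_2<0$. The substitution $(X,Y,\tau,\eta_1,\eta_2)\mapsto(Y,X,S_0-\tau,\eta_2,\eta_1)$
changes $D$ to $-D$ and exchanges $I_1$ with $I_2$. We may therefore assume $I_1\le I_2$, so that
$I_1<0$. Then
\[
I_1+\kappa^2I_2=(1-\kappa^2)I_1+\kappa^2(I_1+I_2)<0\qquad\text{for all }\kappa\in(0,1].
\]
This proves the theorem when $\kappa$ is bounded below by an absolute constant.

\emph{Small $\kappa$.} Let $N\ge3$ be odd, and put $q(X)=\cos^NX$ and $P(Y)=\int_0^Yq$. The
function $P$ is periodic because $N$ is odd. We take $\eta=\sin(\pi\tau/S)\,(F_1,F_2)$ with
$S\geq\pi$ and
\[
F_1=q(X)q(Y),\qquad F_2=-q'(X)P(Y).
\]
This field is divergence free, and $DF_1=0$ because $F_1$ is a function of $\psi$. Wallis'
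integrals give
\[
\int\cos2X\,q^2=\frac N{N+1}\int q^2,\qquad \|q\|^2\ge cN^{-1/2},\qquad
\|q^{(j)}\|^2\le CN^{j-1/2}\quad(j=0,1,2),
\]
as well as $|P|\le CN^{-1/2}$. Hence $\|F_1\|^2\ge c/N$ and $\|F_2\|_{H^1}^2\le CN^{1/2}$, and so
\[
I_1+\kappa^2I_2\le\frac S2\,\|F_1\|^2\Big(\frac{\pi^2}{S^2}-1+\frac1{N+1}+C\kappa^2N^{3/2}\Big).
\]
Choose $N$ comparable to $\kappa^{-4/5}$. The last two terms are then at most $C'\kappa^{4/5}$ in
total. For small $\kappa$ the right side is negative when $S=\pi(1+C'\kappa^{4/5})$.
\end{proof}

\end{document}
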